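# A short deterministic proof of the Goldberg–Turchetta theorem on anonymous games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Turchetta gave a randomized algorithm that finds an $O(n^{-1/4})$-Nash equilibrium of an $n$-player, two-strategy anonymous game with $O(\sqrt n\log^2 n)$ all-players queries. We give a self-contained proof of their theorem in about one page. Its only tools are the inequalities of Cauchy–Schwarz and Chebyshev, each used once. The proof also gives more: the algorithm is deterministic, needs only $O(n^{3/8}\log n)$ queries at that accuracy, and works down to accuracy $2n^{-1/3}$.

## 1. Introduction

### The model

Each of $n$ players chooses strategy 1 or strategy 2. Player $i$ receives $u^i_j(y)\in[0,1]$ if she plays $j$ and exactly $y$ of the other players play 1. An *all-players query* $(j,y)$ returns $u^1_j(y),\dots,u^n_j(y)$. It can be simulated by $n$ *single-payoff queries*. As in [GT], reading a payoff or performing an arithmetic operation takes unit time. Section 4 shows that numbers with $O(\log n)$ bits suffice.

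Write
$$d_i(y)=u^i_1(y)-u^i_2(y)\in[-1,1].$$
In a mixed profile, each player $i$ independently plays 1 with some probability $p_i$. Her *advantage* is $D=\mathbb E\,d_i(Y)$, where $Y$ is the number of her opponents who play 1. Her *regret*, the most she can gain by deviating, is
$$\max\{(1-p_i)D,\ -p_iD\}.\tag{1}$$
The profile is an *$\varepsilon$-Nash equilibrium* if every regret is at most $\varepsilon$.

### Previous results

The main theorem of [GT] provides an algorithm with the following guarantees.

**Theorem A (Goldberg and Turchetta).** *If $1/\varepsilon=O(n^{1/4})$, then an $\varepsilon$-Nash equilibrium can be found with probability at least $3/4$, using $O(\sqrt n\log^2n)$ all-players queries (hence $O(n^{3/2}\log^2 n)$ single-payoff queries) and time $O(n^{3/2}\log^2n)$.*

Their proof makes every player tremble and shows that the resulting smoothed game is Lipschitz. It then solves that game by bisection, estimating its payoffs by sampling.

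Two later papers sharpen the Lipschitz estimate and extend it to more strategies.

- Cheng, Diakonikolas and Stewart [CDS] use a multivariate central limit theorem. For two strategies they obtain accuracy $\tilde O(n^{-1/3})$ in time $\tilde O(n^3)$. By a separate moment-matching argument, they reach accuracy $n^{-1+\delta}$ in polynomial time for each fixed $\delta>0$.
- Peretz, Schreiber and Schulte-Geers [PSS] find the sharp asymptotics of the Lipschitz constant. They deduce that $O(n^{-1/3})$-equilibria in trembling pure strategies exist.

Neither paper states a query bound. Inserting their estimates into the algorithm of [GT] gives a randomized algorithm with $O(\varepsilon^{-2}\log^2 n)$ all-players queries, for $\varepsilon$ down to about $n^{-1/3}$.

### What is new

**Theorem B.** *Let $2n^{-1/3}\le\varepsilon\le 1/2$. A deterministic algorithm finds an $\varepsilon$-Nash equilibrium of any $n$-player, two-strategy anonymous game using $O(\varepsilon^{-3/2}\log n)$ all-players queries and time $O(n\,\varepsilon^{-3/2}\log n)$.*

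Theorem A follows by substitution (Section 3). The main contribution is the short proof. To my knowledge, the determinism and the query and time bounds are also new. The accuracy $n^{-1/3}$ is not.

Trembling and bisection are taken from [GT]. Interpolating between two adjacent best-response profiles goes back to Kearns and Mansour [KM]. Step 1 below adapts the classical argument that one of many interchangeable voters has little influence; see [AS, GRYY] and [O, Chapter 2]. No result of these works is assumed.

## 2. Proof of Theorem B

Put
$$\zeta=\frac{8}{n\varepsilon^2}.$$
The hypothesis says exactly that $\zeta\le\varepsilon\le1/2$.

Call a random bit *high* if it equals 1 with probability $1-\zeta$, and *low* if it equals 1 with probability $\zeta$. Both kinds have variance $v=\zeta(1-\zeta)$. For $0\le x\le n-1$, let $Y_x$ be a sum of $n-1$ independent bits, of which $x$ are high and the rest are low. By convention, $Y_{-1}=Y_0$ and $Y_n=Y_{n-1}$. Define
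$$D_i(x)=\mathbb E\,d_i(Y_x).$$

### Step 1. One bit has little effect

We claim that
$$|D_i(x)-D_i(x-1)|\le\varepsilon/2\qquad(0\le x\le n).\tag{2}$$

This is trivial for $x=0$ and $x=n$. Otherwise, write $Y_{x-1}=Z+(\text{a low bit})$ and $Y_x=Z+(\text{a high bit})$, where $Z$ is the sum of the other $n-2$ bits. Then
$$D_i(x)-D_i(x-1)=(1-2\zeta)\Delta,\qquad\text{where }\Delta=\mathbb E\,[d_i(Z+1)-d_i(Z)].$$

The sum $Y_{x-1}$ has $n-x$ low bits, and $Y_x$ has $x$ high bits. So one of the two has the form $Y=Z+b_1$, where $b_1$ is one of $m\ge n/2$ identically distributed summands $b_1,\dots,b_m$ of $Y$.

Conditioning on $b_1$ gives $\operatorname{Cov}(d_i(Y),b_1)=v\Delta$. By symmetry, the same holds for every $b_k$. Since $|d_i|\le1$, Cauchy–Schwarz gives
$$mv\,|\Delta|=\bigl|\operatorname{Cov}\bigl(d_i(Y),\,b_1+\dots+b_m\bigr)\bigr|\le\sqrt{mv}.$$
Therefore
$$(1-2\zeta)|\Delta|\le\frac{1-2\zeta}{\sqrt{m\zeta(1-\zeta)}}\le\frac1{\sqrt{m\zeta}}\le\sqrt{\frac2{n\zeta}}=\frac\varepsilon2 .$$

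### Step 2. Few payoffs matter

Let $W_x$ be the set of $y\in\{0,\dots,n-1\}$ with $|y-\mathbb EY_x|\le4\varepsilon^{-3/2}$, and put
$$\hat D_i(x)=\sum_{y\in W_x}\Pr[Y_x=y]\;d_i(y).$$
Since $\operatorname{Var}Y_x\le n\zeta=8\varepsilon^{-2}$, Chebyshev's inequality gives
$$|\hat D_i(x)-D_i(x)|\le\Pr[Y_x\notin W_x]\le\frac{8\varepsilon^{-2}}{16\varepsilon^{-3}}=\frac\varepsilon2.\tag{3}$$

### Step 3. The algorithm

Let $A_x=\{i:\hat D_i(x)>0\}$. The statement "$|A_x|>x$" is true at $x=-1$ and false at $x=n$. Bisect, always keeping it true at the left endpoint and false at the right endpoint. After computing $O(\log n)$ of these sets, we have an $x\in\{0,\dots,n\}$ with
$$|A_{x-1}|\ge x\ge|A_x|.$$
We can therefore choose a set $S$ with
$$A_{x-1}\cap A_x\subseteq S\subseteq A_{x-1},\qquad |S|=x.\tag{4}$$
**Output** $p_i=1-\zeta$ for $i\in S$, and $p_i=\zeta$ for $i\notin S$.

### Step 4. Correctness

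A player $i\in S$ has $x-1$ opponents in $S$, so her advantage is $D_i(x-1)$. She belongs to $A_{x-1}$, so (3) gives $D_i(x-1)\ge-\varepsilon/2$. By (1), her regret is at most $\max\{\zeta,\varepsilon/2\}\le\varepsilon$.

A player $i\notin S$ has $x$ opponents in $S$, so her advantage is $D_i(x)$. By (4), either $\hat D_i(x-1)\le0$ or $\hat D_i(x)\le0$. In both cases, (2) and (3) give $D_i(x)\le\varepsilon$. By (1), her regret is at most $\max\{\varepsilon,\zeta\}=\varepsilon$.

### Step 5. Cost

To compute a set $A_x$, first tabulate the two binomial laws whose convolution is the law of $Y_x$. This takes $O(n)$ operations, because the probabilities of $\mathrm{Bin}(N,q)$ start at $(1-q)^N$ and have successive ratios $\frac{(N-k)q}{(k+1)(1-q)}$.

Each $y\in W_x$ then costs two queries, $(1,y)$ and $(2,y)$. It also costs $O(n)$ operations, to find $\Pr[Y_x=y]$ and update the $n$ sums $\hat D_i(x)$. Since $|W_x|\le8\varepsilon^{-3/2}+1$ and we compute $O(\log n)$ sets, the stated bounds follow. ∎

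## 3. Deduction of Theorem A

Suppose that $1/\varepsilon\le Cn^{1/4}$ for a constant $C$. If $\varepsilon\ge1/2$, output $p_i=1/2$ for all $i$. By (1), this is an $\varepsilon$-Nash equilibrium.

If $\varepsilon<1/2$ and $n\ge(2C)^{12}$, then $\varepsilon\ge2n^{-1/3}$ and $\varepsilon^{-3/2}=O(n^{3/8})$. Theorem B finds an $\varepsilon$-Nash equilibrium with certainty. It uses $O(n^{3/8}\log n)$ all-players queries, hence $O(n^{11/8}\log n)$ single-payoff queries, and time $O(n^{11/8}\log n)$.

In the remaining case, $n$ and $1/\varepsilon$ are bounded in terms of $C$. Read the whole game and, in constant time, try every profile whose probabilities are multiples of $1/\lceil2n/\varepsilon\rceil$. One of them works: rounding an exact Nash equilibrium to this grid changes each expected payoff by at most $\varepsilon/2$. ∎

## 4. Two remarks

Neither remark is needed for the proofs above.

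**Finite precision suffices.** The algorithm tolerates a further error of $1/n$ in each $\hat D_i(x)$. With this error, (1) bounds every regret in Step 4 by $\max\{\zeta,(1-\zeta)(\varepsilon+1/n)\}$. This is at most $\varepsilon$, because $\zeta\varepsilon>1/n$.

Now carry out Step 5 in floating point with $b$ significant bits. Each table entry is a product of $O(n)$ positive factors, and each $\Pr[Y_x=y]$ is a sum of at most $n$ products of two entries. So these probabilities have relative error $O(n2^{-b})$, and $\hat D_i(x)$ has absolute error $O(n2^{-b})$. Thus $b=2\log_2n+O(1)$ is enough. The probabilities are at least $\zeta^n\ge n^{-n}$, so their exponents also fit in $O(\log n)$ bits.

**A better tail bound saves more queries.** For a sum $Y$ of independent bits, Bernstein's inequality states that
$$\Pr\bigl[|Y-\mathbb EY|>t\bigr]\le2\exp\Bigl(-\frac{t^2}{2\operatorname{Var}Y+2t/3}\Bigr).$$
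Take $Y=Y_x$ and $t=5\varepsilon^{-1}\sqrt{\ln(4/\varepsilon)}$. Then $t\le10\varepsilon^{-2}$, so the denominator is at most $25\varepsilon^{-2}$ and the bound is at most $\varepsilon/2$. Hence (3) still holds if $W_x$ has radius $t$.

The same algorithm then uses $O\bigl(\varepsilon^{-1}\sqrt{\log(1/\varepsilon)}\,\log n\bigr)$ all-players queries. At $\varepsilon=n^{-1/4}$, this is $O(n^{1/4}\log^{3/2}n)$ queries and time $O(n^{5/4}\log^{3/2}n)$.

## 5. Comparison with earlier proofs

| Task | [GT] | [CDS], [PSS] | This paper |
|---|---|---|---|
| Bound the effect of one player | Four lemmas, using Stirling's formula, a convolution bound, unimodality of Poisson binomial laws, and total variation distance | A multivariate central limit theorem [CDS]; unimodality or a reflection coupling, followed by a local limit theorem [PSS] | One covariance identity and Cauchy–Schwarz |
| Learn the expected payoffs from few queries | Sampling, Hoeffding's inequality, and union bounds over players and rounds | Not treated | The single line (3) |
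| Choose the profile | A separate theorem on Lipschitz games with inexact queries, involving boundary cases and thresholds, then a transfer to the original game | A cited theorem on pure approximate equilibria of Lipschitz games, then a transfer | The inclusion (4), checked directly in the original game |

Two observations account for most of the saving. First, the bit that changes between $Y_{x-1}$ and $Y_x$ is one of at least $n/2$ interchangeable bits, so we need no information about the shape of either distribution. Second, $Y_x$ has so few likely values that we can read the payoffs at all of them, so we need no sampling.
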